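\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rot}[1]{\mathrm{Rot}_{#1}}
\newcommand{\sofaconst}{\mu_\textrm{MS}}
\newcommand{\convconst}{\mu_\textrm{CS}}
\newcommand{\gerverconst}{\mu_\textrm{G}}
\newcommand{\arch}{\mathcal{C}}

\title{An exact solution of the convex moving sofa problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convex planar shape of largest area that can be carried around a right-angled corner in a hallway of width one. It is unique, it is bounded by a segment and two elementary curves, and its area is $1.644807\ldots$. The proof uses mixed areas and needs no computer assistance. It also solves the convex problem for every right or obtuse corner and every pair of corridor widths. We then turn to three-dimensional hallways, where the sofa may be tilted. The prism over the optimal convex shape is the largest convex sofa when the ceiling is sufficiently low or sufficiently high. For low ceilings, a prism is optimal even without the assumption of convexity.
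\end{abstract}

\section{Introduction}

The \textbf{moving sofa problem} of Leo Moser \cite{unsolved-problems, moser} is to find the largest area of a connected planar shape that can travel around a right-angled corner in a hallway of width one. This paper answers the following form of the question:

\begin{quote}
\textit{Among convex shapes that can be moved around the corner, which has the largest area?}
\end{quote}

Call a compact connected set that can make the trip a \textbf{moving sofa}, and let $\sofaconst$ be the supremum of the areas of moving sofas. Hammersley \cite{hammersley} proved that $\sofaconst\le 2\sqrt2$, and Gerver \cite{gerver} constructed a sofa of area $\gerverconst=2.2195\ldots$. Kallus and Romik \cite{kallus-romik} lowered the upper bound to $2.37$, and Baek \cite{baek} then showed that $\sofaconst=\gerverconst$.

Gerver's sofa depends on a deep niche that wraps around the inner corner of the hallway, so these results do not determine the \textbf{convex sofa constant}
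$$ \convconst=\sup\Big\{\operatorname{area}(K)\,:\,K\textrm{ is a convex moving sofa}\Big\}. $$
A half-disc shows that $\convconst\ge\pi/2$. We recall that a numerically optimized convex shape of area about $1.6447$ has been described in online discussions of the problem. We know of no published account of it, and of no published upper bound better than $\convconst\le\sofaconst$. The case of rectangles is completely understood \cite{moretti, mushkarov-nikolov}.

To describe the solution, let $\theta=0.180863\ldots$ be the unique root in $(0,\pi/4)$ of
\begin{equation}\label{eq:theta}
\left(\tfrac\pi4-\theta\right)\left(1-\tan^3\theta\right)=1-2\tan\theta-\tan^2\theta,
\end{equation}
and put $\kappa=(1-\tan^3\theta)\cos\theta=0.97767\ldots$. For $\theta\le t\le\pi/2-\theta$, set
\begin{equation}\label{eq:curve}
\begin{aligned}
X(t)&=3\cos t-\cos^3t-\sin^3t+\kappa\left(t-\tfrac\pi4-\sin t\cos t\right),\\
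Y(t)&=\kappa\cos^2t+\sin^3t-\cos^3t.
\end{aligned}
\end{equation}
This curve runs from the point $(1.22935\ldots,0)$ to the point $(0,\kappa)$. Let $\arch$ be the region enclosed by the curve, its mirror image in the $y$-axis, and the $x$-axis; see Figure~\ref{fig:arch}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=3]
\draw[dashed] (-1.6,0)--(1.6,0);
\draw[dashed] (-1.6,1)--(1.6,1);
\filldraw[fill=black!10,thick]
plot[smooth] coordinates {(1.2294,0) (1.2177,0.0462) (1.1781,0.1449) (1.0969,0.2838) (0.9254,0.4888) (0.6774,0.6939) (0.4375,0.8328) (0.1874,0.9315) (0,0.9777)}
-- plot[smooth] coordinates {(0,0.9777) (-0.1874,0.9315) (-0.4375,0.8328) (-0.6774,0.6939) (-0.9254,0.4888) (-1.0969,0.2838) (-1.1781,0.1449) (-1.2177,0.0462) (-1.2294,0)}
-- cycle;
\end{tikzpicture}
\caption{The largest convex sofa $\arch$. It has three corners and does not quite span the corridor (dashed).}
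\label{fig:arch}
\end{center}
\end{figure}

\begin{thm}[Solution of the convex moving sofa problem]\label{thm:main}
Up to congruence, $\arch$ is the unique convex moving sofa of largest area, and
\begin{equation}\label{eq:constant}
\convconst=\tfrac32\left(\tfrac\pi2-2\theta+\cos2\theta\right)-2\kappa(\cos\theta-\sin\theta)=1.644807\ldots.
\end{equation}
\end{thm}

Nothing is assumed about the symmetry or smoothness of the sofa, or about the way it rotates. The same proof applies when corridors of widths $a$ and $b$ meet at an interior angle $\pi-\alpha\ge\pi/2$. For $0<t<\alpha$, define
$$ \varphi_t(p,q)=\frac{a-p\cos t}{\sin t}+\frac{b-q\cos(\alpha-t)}{\sin(\alpha-t)}. $$

\begin{thm}[All widths and all right or obtuse corners]\label{thm:general}
Let $0<a\le b$ and $0<\alpha\le\pi/2$. The hallway with widths $a,b$ and turning angle $\alpha$ has a convex moving sofa of largest area, unique up to congruence. Its area is
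\begin{equation}\label{eq:general}
\max_{0<k\le a}\ \int_0^k\ \inf_{0<t<\alpha}\varphi_t(k-y,y)\,dy.
\end{equation}
\end{thm}

The proof also recovers the shape from the optimal $k$ and $t$ in \eqref{eq:general}.

Our third result concerns the standard hallway furnished with a floor and a ceiling at height $H$. A sofa is now a compact connected subset of $\R^3$, and all rigid motions of space are allowed, so the sofa may be tilted on its way. Mushkarov and Nikolov \cite{mushkarov-nikolov} found the largest rectangular boxes that can pass. For general bodies we know of no earlier exact result; see \cite{tang} for bounds in a related corridor with two turns.

\begin{thm}[Exact solutions in three dimensions]\label{thm:3d}
(i) If $H\le1/100$, every moving sofa has volume at most $\sofaconst H$.

\noindent (ii) There is a constant $H_1$ such that if $H\le 1/100$ or $H\ge H_1$, then $\arch\times[0,H]$ is, up to congruence, the unique convex moving sofa of largest volume.
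\end{thm}

Together with Baek's theorem, part (i) says that the prism over Gerver's sofa solves the three-dimensional problem for low ceilings. Our proofs do not use Baek's theorem. They give no explicit value for $H_1$ and do not settle intermediate heights.

Like Hammersley and Kallus--Romik, we replace the motion by a family of static constraints. For a convex sofa each constraint says that the sofa fits in a certain triangle, which is a linear condition on its support function. The difficulty is that the orientations of the triangles are unknown. We add the triangles in the sense of Minkowski, and show that the mixed area of \emph{every pair} is smallest when their bases are parallel (Lemma~\ref{lem:pair}). This removes all the unknown orientations at once, and Minkowski's inequality then gives a sharp bound. The use of hallways whose outer walls touch the sofa, and of a balance condition on side lengths, goes back to Gerver \cite{gerver}; see also Romik \cite{romik}. Quadratic functionals from Brunn--Minkowski theory were brought into the subject by Baek \cite{baek}.

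Section~\ref{sec:triangles} sets up the triangular constraints. Section~\ref{sec:scheme} turns them into area bounds and shows that the best of these is attained. Section~\ref{sec:explicit} computes the optimal shapes, proving Theorems~\ref{thm:main} and~\ref{thm:general}, and Section~\ref{sec:3d} proves Theorem~\ref{thm:3d}.

\section{A family of triangular constraints}
\label{sec:triangles}

We begin with notation. Fix $0<a\le b$ and $0<\alpha\le\pi/2$. Write $|A|$ for area or volume, $\rot{r}$ for the counterclockwise rotation by $r$, and $n(r)=(-\sin r,\cos r)$. We will use the identity
\begin{equation}\label{eq:normals}
\sin(\alpha-t)\,n(0)+\sin t\ n(-\alpha)=\sin\alpha\ n(-t).
\end{equation}
For $0\le t\le\alpha$, set
$$ T_t=\big\{p\in\R^2\,:\,p\cdot n(0)\le a,\ \ p\cdot n(-\alpha)\le b,\ \ p\cdot n(-t)\ge0\big\}. $$
The half-strips $T_0$ and $T_\alpha$ are the two \textbf{arms} of the \textbf{hallway} $L=T_0\cup T_\alpha$. For $0<t<\alpha$, the set $T_t$ is the triangle bounded by the two outer walls and a line through the inner corner, and $T_t\subseteq L$ by \eqref{eq:normals}. The \textbf{standard hallway} has $a=b=1$ and $\alpha=\pi/2$.

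A compact connected set $S$ is a moving sofa if there is a continuous path $(g_s)_{0\le s\le1}$ of orientation-preserving rigid motions with $g_sS\subseteq L$ for all $s$, $g_0S\subseteq T_0$ and $g_1S\subseteq T_\alpha$.

\begin{lem}\label{lem:connected}
Let $A_s\subseteq L$ be nonempty compact convex sets that depend continuously on a parameter $s$ in a compact interval. Then
$$ Z=\{(s,t)\,:\,0\le t\le\alpha,\ A_s\subseteq T_t\} $$
is compact and connected. In particular, if one of the sets lies in $T_0$ and one lies in $T_\alpha$, then every $t\in[0,\alpha]$ occurs in $Z$.
\end{lem}

\begin{proof}
Clearly $Z$ is compact. The set $A_s$ is disjoint from the open convex cone $\{p: p\cdot n(0)<0,\ p\cdot n(-\alpha)<0\}$. By separation, some nonzero nonnegative combination $m$ of $n(0)$ and $n(-\alpha)$ satisfies $p\cdot m\ge0$ on $A_s$. These vectors $m$ form a convex cone, so the fiber of $Z$ over each $s$ is a nonempty interval. A partition of $Z$ into two nonempty compact sets would therefore project to such a partition of the parameter interval, which is impossible.
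\end{proof}

We recall the facts we need about mixed areas \cite[Sections~5.1 and~7.2]{schneider}. For nonempty compact convex sets $A,B\subset\R^2$, let $h_A(u)=\max_{p\in A}p\cdot u$, and let $S_B$ be the measure on the unit circle that records the length of $\partial B$ according to its outer normal. The \textbf{mixed area}
$$ V(A,B)=\frac12\int h_A\,dS_B $$
is symmetric, nonnegative, continuous, and monotone under inclusion. It is unchanged when either set is translated or both are rotated by the same angle, and $V(A,A)=|A|$. Monotonicity gives
\begin{equation}\label{eq:segments}
2V(A,B)\ge \ell\ell'|\sin\psi|
\end{equation}
whenever $A$ and $B$ contain segments of lengths $\ell$ and $\ell'$ making an angle $\psi$. \textbf{Minkowski's inequality} states that
\begin{equation}\label{eq:minkowski}
V(A,B)^2\ge|A|\,|B|.
\end{equation}
For sets of positive area, equality holds only if $A$ is a translate of a positive multiple of $B$.

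Given a bounded measurable family of compact convex sets $A_t$ and a finite measure $\lambda$, let $\int A_t\,d\lambda(t)$ be the convex set with support function $\int h_{A_t}\,d\lambda(t)$. By Fubini's theorem and symmetry, $M=\int A_t\,d\lambda(t)$ satisfies
\begin{equation}\label{eq:bilinear}
V(B,M)=\int V(B,A_t)\,d\lambda(t),\qquad |M|=\iint V(A_t,A_{t'})\,d\lambda(t)\,d\lambda(t').
\end{equation}

For $0\le t\le\alpha$, let $\Delta_t$ be the triangle with vertices
$$ (0,0),\qquad(\sin\alpha,0),\qquad\sin(\alpha-t)\,(\cos t,\sin t). $$
Its left side, right side and base have outer normals $n(t)$, $n(t-\alpha)$, $-n(0)$ and lengths $\sin(\alpha-t)$, $\sin t$, $\sin\alpha$. It is a horizontal segment if $t\in\{0,\alpha\}$, and otherwise it is homothetic to $\rot{t}T_t$. In all cases
\begin{equation}\label{eq:mixed-triangle}
2V(K,\Delta_t)=\sin(\alpha-t)\,h_K(n(t))+\sin t\ h_K(n(t-\alpha))+\sin\alpha\ h_K(-n(0)).
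\end{equation}
Finally, put
$$ c(t)=a\sin(\alpha-t)+b\sin t, $$
so that $c>0$ on $[0,\alpha]$ and $2V(\rot{t}T_t,\Delta_t)=c(t)$ for $0<t<\alpha$.

\begin{prop}\label{prop:constraints}
Let $K$ be a nonempty compact convex set.

\noindent (i) If $2V(K,\Delta_t)\le c(t)$ for all $t\in[0,\alpha]$, then $K$ is a moving sofa.

\noindent (ii) If $K$ is a moving sofa, there is a Borel function $\delta:[0,\alpha]\to\R$ such that for all $t,t'$,
\begin{align}
2V(K,\rot{\delta(t)}\Delta_t)&\le c(t),\label{eq:constraint}\\
|\delta(t)-\delta(t')|&\le\pi-\alpha+|t-t'|.\label{eq:range}
\end{align}
\end{prop}

\begin{proof}
Let $K(r)$ be the translate of $\rot{-r}K$ that touches the lines of both outer walls, in the sense that $h_{K(r)}(n(0))=a$ and $h_{K(r)}(n(-\alpha))=b$. The translation depends continuously on $r$. By \eqref{eq:mixed-triangle},
$$ 2V(K,\rot{r-t}\Delta_t)=2V(K(r),\rot{-t}\Delta_t)=c(t)+\sin\alpha\ h_{K(r)}(-n(-t)). $$
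Hence
\begin{equation}\label{eq:fits}
K(r)\subseteq T_t\quad\Longleftrightarrow\quad 2V(K,\rot{r-t}\Delta_t)\le c(t).
\end{equation}
Under the hypothesis of (i) we have $K(t)\subseteq T_t$ for all $t$, and this is the required motion.

For (ii), we may assume that $g_0$ is the identity, since rotating $K$ only adds a constant to $\delta$. Let $\omega\in\R$ be the net clockwise rotation during the motion. For every $r$ between $0$ and $\omega$, some translate of $\rot{-r}K$ lies in $L$. Passing from this translate to $K(r)$ does not decrease $p\cdot n(0)$ or $p\cdot n(-\alpha)$, so each point stays in its arm. Thus $K(r)\subseteq L$ for these $r$, while $K(0)\subseteq T_0$ and $K(\omega)\subseteq T_\alpha$.

The width of $K$ in the direction $n(0)$ is at most $a\le b$. Consequently both $K(\alpha)$ and $K(\alpha-\pi)$ lie in $T_\alpha$. By stopping the family $K(r)$ early if necessary, we may assume that $\alpha-\pi\le\omega\le\alpha$, and in particular that $|\omega|\le\pi-\alpha$.

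By Lemma~\ref{lem:connected}, for each $t$ there is a least $r=r(t)$ between $0$ and $\omega$ with $K(r)\subseteq T_t$. The function $r(t)$ is lower semicontinuous, because $Z$ is compact. By \eqref{eq:fits}, the function $\delta(t)=r(t)-t$ has the required properties.
\end{proof}

\section{A mixed-area scheme for sharp bounds}
\label{sec:scheme}

The two halves of Proposition~\ref{prop:constraints} differ by the unknown rotations $\delta(t)$. The next lemma is what closes this gap.

\begin{lem}\label{lem:pair}
Let $0\le t\le t'\le\alpha$ and $\sigma=\alpha-(t'-t)$. If $|\delta|\le\pi-\sigma$, then
\begin{equation}\label{eq:pair}
2V(\Delta_t,\rot{\delta}\Delta_{t'})\ \ge\ 2V(\Delta_t,\Delta_{t'})=\sin(\alpha-t)\sin t'\sin\sigma.
\end{equation}
The inequality is strict if $\delta\ne0$ and $\sigma>0$.
\end{lem}

\begin{proof}
Put $d=t'-t$, $P=\sin(\alpha-t)\sin t'$ and $f(\delta)=2V(\Delta_t,\rot\delta\Delta_{t'})$.

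To compute $f(0)$, translate $\Delta_{t'}$ so that its right base vertex is the origin. Its apex is then $\sin t'\,(-\cos(\alpha-t'),\sin(\alpha-t'))$. Because $t\le t'$, its support function is attained at the origin in the directions $-n(0)$ and $n(t-\alpha)$. In the direction $n(t)$ it is attained at the apex, with value $\sin t'\sin\sigma$. Now \eqref{eq:mixed-triangle} gives $f(0)=P\sin\sigma$.

If $\sigma=0$ there is nothing more to prove. Assume $\sigma>0$. Then $(t,t')\neq(0,\alpha)$, so $P<\sin^2\alpha$. Applying \eqref{eq:segments} to the two bases gives
\begin{equation}\label{eq:far}
f(\delta)\ge\sin^2\alpha\,\sin\sigma>f(0)\qquad(\sigma\le|\delta|\le\pi-\sigma).
\end{equation}
If $d>0$, then $P>0$ and $\sigma<\alpha\le\pi/2$. The left side of $\Delta_t$ and the right side of $\rot{-d}\Delta_{t'}$ make an angle $\alpha$, so \eqref{eq:segments} also gives
\begin{equation}\label{eq:apex}
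f(-d)\ge P\sin\alpha>f(0)\qquad(d>0).
\end{equation}

It remains to treat $|\delta|<\sigma$. The support function of a polygon, as a function of the angle, is a sinusoid between consecutive edge normals. By \eqref{eq:mixed-triangle}, therefore, $f''=-f\le0$ except where an outer normal of $\Delta_t$ coincides with one of $\rot\delta\Delta_{t'}$. These normals are $n(r)$ with
$$ r\in\{t,\ t-\alpha,\ \pi\}\qquad\textrm{and}\qquad r\in\{t'+\delta,\ t'-\alpha+\delta,\ \pi+\delta\}. $$
The two base normals coincide at $\delta=0$. Two normals of left or right sides coincide at $\delta=-d$, $\sigma$ and $-\alpha-d$. Any other coincidence requires $|\delta|\ge\pi-\alpha\ge\sigma$. So the only possible exceptional points in $(-\sigma,\sigma)$ are $0$ and $-d$. They divide $[-\sigma,\sigma]$ into intervals on which $f$ is concave. By \eqref{eq:far} and \eqref{eq:apex}, $f>f(0)$ at every endpoint of these intervals other than $0$, and the claim follows.
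\end{proof}

For a finite positive Borel measure $\lambda$ on $[0,\alpha]$, write
$$ K_\lambda=\int\Delta_t\,d\lambda(t). $$

\begin{prop}\label{prop:bound}
Suppose that $|K_\lambda|>0$.

\noindent (i) Let $\delta$ be a Borel function satisfying \eqref{eq:range} on the support of $\lambda$, and let $M=\int\rot{\delta(t)}\Delta_t\,d\lambda(t)$. Then $|M|\ge|K_\lambda|$, with equality only if $M$ is a rotated copy of $K_\lambda$.

\noindent (ii) Every convex moving sofa $K$ satisfies
\begin{equation}\label{eq:bound}
|K|\le\frac{1}{4|K_\lambda|}\left(\int c\,d\lambda\right)^2,
\end{equation}
with equality only if $K$ is similar to $K_\lambda$.
\end{prop}

\begin{proof}
The inequality in (i) follows by integrating \eqref{eq:pair} and using \eqref{eq:bilinear}. If equality holds, then $\delta(t)=\delta(t')$ for almost every pair with $\{t,t'\}\ne\{0,\alpha\}$. Since $|K_\lambda|>0$, the interval $(0,\alpha)$ has positive measure. By Fubini's theorem it contains a point $t_0$ with $\delta(t)=\delta(t_0)$ for almost all $t$. Thus $M=\rot{\delta(t_0)}K_\lambda$.

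For (ii), take $\delta$ from Proposition~\ref{prop:constraints}(ii). By part (i), \eqref{eq:minkowski} and \eqref{eq:constraint},
$$ |K|\,|K_\lambda|\le|K|\,|M|\le V(K,M)^2\le\left(\frac12\int c\,d\lambda\right)^2. $$
If equality holds throughout, then $K$ is homothetic to $M$ and $M$ is a rotated copy of $K_\lambda$.
\end{proof}

\paragraph{Example.} In the standard hallway, a point mass at $\pi/4$ gives $\convconst\le2$, the convex analogue of Hammersley's bound. Equal masses at $\pi/6$ and $\pi/3$ already give $\convconst\le\frac45+\frac{8}{5\sqrt3}<1.724$.

\bigskip
We now show that the right choice of $\lambda$ makes the bound exact. Call a nonzero measure $\lambda$ \textbf{balanced} if
\begin{equation}\label{eq:balanced}
2V(K_\lambda,\Delta_t)\le c(t)\ \textrm{ for all }t\in[0,\alpha],\ \textrm{ with equality $\lambda$-almost everywhere}.
\end{equation}

\begin{thm}[Sharpness of the scheme]\label{thm:sharp}
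A balanced measure exists. If $\lambda$ is balanced, then $K_\lambda$ is, up to congruence, the unique convex moving sofa of largest area, and
\begin{equation}\label{eq:area}
|K_\lambda|=\frac12\int c\,d\lambda.
\end{equation}
\end{thm}

\begin{proof}
The positive measures $\nu$ with $\int c\,d\nu=1$ form a weakly compact convex set. By \eqref{eq:bilinear}, $|K_\nu|$ is continuous on this set, so it attains a maximum $m>0$ at some $\nu$. Differentiating along the segment from $\nu$ to the point mass of size $1/c(t)$ at $t$ gives $V(K_\nu,\Delta_t)\le m\,c(t)$. Both sides have $\nu$-integral $m$, so equality holds $\nu$-almost everywhere. Hence $\nu/(2m)$ is balanced.

Let $\lambda$ be balanced. Integrating \eqref{eq:balanced} gives \eqref{eq:area}, and Proposition~\ref{prop:constraints}(i) shows that $K_\lambda$ is a moving sofa. By \eqref{eq:area}, the right side of \eqref{eq:bound} equals $|K_\lambda|$. So $K_\lambda$ has largest area. Any convex sofa with the same area is similar to it, and hence congruent to it.
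\end{proof}

\section{Explicit solutions}
\label{sec:explicit}

We record two elementary facts about $\varphi_t$. Let $\eta(t)=\sin t\sin(\alpha-t)$ be the height of $\Delta_t$. Suppose that a compact convex set $K$ lies in the upper half-plane and meets the $x$-axis. For points $(x_1,y_1)$, $(x_2,y_2)$ of $K$ and $0<t<\alpha$, formula \eqref{eq:mixed-triangle} gives
\begin{equation}\label{eq:chord}
2V(K,\Delta_t)-c(t)\ \ge\ \eta(t)\big(x_2-x_1-\varphi_t(y_1,y_2)\big).
\end{equation}
Equality holds when the points are support points of $K$ in the directions $n(t)$ and $n(t-\alpha)$, respectively.

Next, for $0\le p\le a$ and $0<t<\pi/2$,
$$ \frac{d^2}{dt^2}\,\frac{a-p\cos t}{\sin t}=\frac{a(1+\cos^2t)-2p\cos t}{\sin^3t}>0. $$
So $\varphi_t(p,q)$ is strictly convex in $t$ whenever $p,q\in[0,a]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $a=b=1$, $\alpha=\pi/2$ and $c(t)=\sin t+\cos t$. We first check that $\theta$ is well defined. For $0\le x\le\pi/4$ write $\tau=\tan x$ and
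$$ F(x)=\left(\tfrac\pi4-x\right)(1-\tau^3)-1+2\tau+\tau^2. $$
Since $\tau\le4x/\pi$, we have $\tau(\pi/4-x)\le\pi/16$. Therefore
$$ F'(x)=\tau^3-1+(1+\tau^2)\left(2+2\tau-3\tau^2\left(\tfrac\pi4-x\right)\right)\ge1. $$
As $F(0)<0<F(\pi/4)$, equation \eqref{eq:theta} has exactly one root. Note that $0<\kappa<1$.

Let $J=[\theta,\pi/2-\theta]$ and define
$$ \rho(t)=3(\sin t+\cos t)-2\kappa>0,\qquad d\lambda=\rho(t)\,\mathbf{1}_J(t)\,dt. $$
We will show that $\arch$ is a translate of $K_\lambda$ and that $\lambda$ is balanced. From \eqref{eq:curve},
\begin{gather*}
(X'(t),Y'(t))=\rho(t)\sin t\,(-\sin t,\cos t),\\
Y(\theta)=0,\qquad Y(t)+Y(\tfrac\pi2-t)=\kappa,\qquad X(\tfrac\pi2-\theta)=F(\theta)\cos\theta=0.
\end{gather*}
Thus the right arc of $\arch$ joins $(X(\theta),0)$ to $(0,\kappa)$. At $(X(t),Y(t))$ it has outer normal $n(t-\pi/2)$ and length element $\rho(t)\sin t\,dt$. By symmetry, the left arc has outer normal $n(t)$ and length element $\rho(t)\cos t\,dt$ at the point $(-X(\frac\pi2-t),\kappa-Y(t))$. The normal turns monotonically around the boundary, so $\arch$ is convex. Its base has length
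$$ 2X(\theta)=2\int_J\rho(t)\sin^2t\,dt=\int_J\rho(t)\,dt, $$
because $\rho(t)=\rho(\frac\pi2-t)$. Comparing with \eqref{eq:mixed-triangle}, we find $V(B,\arch)=V(B,K_\lambda)$ for every $B$. In particular $|\arch|=V(\arch,K_\lambda)=|K_\lambda|$, so the two sets are translates by the equality case of \eqref{eq:minkowski}.

For $t\in J$, substitution of \eqref{eq:curve} shows that both $X(t)+X(\frac\pi2-t)$ and $\varphi_t(\kappa-Y(t),Y(t))$ are equal to
$$ (\sin t+\cos t)(1+\sin2t)-\kappa\sin2t. $$
The equality case of \eqref{eq:chord} therefore gives
\begin{equation}\label{eq:tight}
2V(\arch,\Delta_t)=c(t)\qquad(t\in J).
\end{equation}
For $0<t\le\theta$ the two support points are $(0,\kappa)$ and $(X(\theta),0)$, so
$$ 2V(\arch,\Delta_t)-c(t)=\eta(t)\big(X(\theta)-\varphi_t(\kappa,0)\big). $$
This vanishes at $t=\theta$ by \eqref{eq:tight}. The derivative
$$ \frac{d}{dt}\varphi_t(\kappa,0)=\frac{\kappa-\cos t}{\sin^2t}+\frac{\sin t}{\cos^2t} $$
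also vanishes at $t=\theta$, by the definition of $\kappa$. Convexity gives $\varphi_t(\kappa,0)\ge X(\theta)$, and hence $2V(\arch,\Delta_t)\le c(t)$ on $(0,\theta]$. The remaining values of $t$ follow by symmetry and continuity.

So $\lambda$ is balanced, and Theorem~\ref{thm:sharp} applies. The area is $\frac12\int_J(\sin t+\cos t)\rho(t)\,dt$, which evaluates to \eqref{eq:constant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Existence and uniqueness are contained in Theorem~\ref{thm:sharp}. Let $\lambda$ be balanced, let $\mu=|K_\lambda|$, and let $\mathcal{A}(k)$ denote the integral in \eqref{eq:general}. The set $K_\lambda$ rests on the $x$-axis and has height $k_*=\int\eta\,d\lambda>0$. Condition \eqref{eq:balanced} at $t=0$ says that $k_*\le a$.

Let $[x_-(y),x_+(y)]$ be the section of $K_\lambda$ at height $y$. By \eqref{eq:chord} and \eqref{eq:balanced},
$$ x_+(y)-x_-(k_*-y)\le\varphi_t(k_*-y,y)\qquad(0<t<\alpha). $$
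Taking the infimum over $t$ and integrating gives $\mu\le\mathcal{A}(k_*)$.

It remains to show that $\mathcal{A}(k)\le\mu$ for all $k\le a$. Put $\ell=\lambda(\{0,\alpha\})\sin\alpha$. By \eqref{eq:balanced}, an atom at $0$ forces $k_*=a$, and an atom at $\alpha$ forces $k_*=b=a$. Let $t:(0,k_*)\to(0,\alpha)$ be a nondecreasing function that carries Lebesgue measure to $\eta\,d\lambda$, and set
\begin{align*}
I&=\int_0^{k_*}\big(a\csc t(y)+b\csc(\alpha-t(y))\big)\,dy,\\
Q&=\int_0^{k_*}\big((k_*-y)\cot t(y)+y\cot(\alpha-t(y))\big)\,dy.
\end{align*}
Then \eqref{eq:area} reads $2\mu=I+k_*\ell$. For $0<t\le t'<\alpha$, the identity in \eqref{eq:pair} can be written as
$$ 2V(\Delta_t,\Delta_{t'})=\eta(t)\eta(t')\big(\cot t+\cot(\alpha-t')\big). $$
The atoms at the endpoints add a horizontal segment of length $\ell$ to the Minkowski integral, so \eqref{eq:bilinear} gives $\mu=Q+k_*\ell$.

Now let $k=\xi k_*\le a$. Bounding the infimum at height $y$ by the value at $t(y/\xi)$, we obtain
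$$ \mathcal{A}(k)\le\xi I-\xi^2Q=\mu-(1-\xi)^2\mu-\xi(1-\xi)k_*\ell\le\mu-(1-\xi)^2\mu. $$
The last step holds because $\ell>0$ implies $k_*=a$ and hence $\xi\le1$.
\end{proof}

This argument also identifies the shape. Its height $k_*$ is the unique maximizer in \eqref{eq:general}. Since equality holds at $\xi=1$, the angle $t(y)$ is the unique minimizer of $\varphi_t(k_*-y,y)$ for almost every $y$. The optimal sofa is the Minkowski sum of $\int_0^{k_*}\eta(t(y))^{-1}\Delta_{t(y)}\,dy$ and a horizontal segment of length $(\mu-Q)/k_*$.

\section{Hallways with a ceiling}
\label{sec:3d}

In this section $L$ is the standard hallway. A moving sofa in $L\times[0,H]$ is defined as before, with $g_s$ an orientation-preserving rigid motion of $\R^3$ and with arms $T_0\times[0,H]$ and $T_{\pi/2}\times[0,H]$. The idea of the proof is that a small tilt $\beta$ costs volume of order $\beta$ at the floor and ceiling, and that this outweighs what is gained at the walls.

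We will use the following fact twice. Write a matrix in $SO(3)$ as
$$ \begin{pmatrix}B&w\\ \tilde w^{\top}&\cos\phi\end{pmatrix},\qquad 0\le\phi<\pi/2, $$
where $B$ is a $2\times2$ block. Then $|w|=|\tilde w|=\sin\phi$, $B^{\top}B=I-\tilde w\tilde w^{\top}$ and $\det B=\cos\phi$. Hence the orthogonal factor $U$ in the polar decomposition of $B$ is a rotation, depends continuously on the matrix, and satisfies
\begin{equation}\label{eq:polar}
\|B-U\|=1-\cos\phi\le\phi^2/2.
\end{equation}

\begin{lem}\label{lem:diameter}
If $H\le1$, every moving sofa in $L\times[0,H]$ has diameter less than $9$.
\end{lem}

\begin{proof}
Suppose that $P,Q\in S$ realize a diameter of at least $9$. The first two coordinates $d_1,d_2$ of $g_sP-g_sQ$ satisfy $d_1^2+d_2^2\ge80$, with $|d_2|\le1$ at the start and $|d_1|\le1$ at the end. So at some time $|d_1|=|d_2|=m>6$.

At that time the two points are in different arms. Their horizontal projections have the form $(x_0-m,y_0)$ and $(x_0,y_0-m)$ with $x_0,y_0\in[0,1]$, so $x+y$ has a constant value less than $-4$ on the line through them. By connectedness, some point $R$ of the sofa lies in both arms, where $x+y\ge0$. The distance from $R$ to the line $PQ$ thus exceeds $2\sqrt2$.

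In the initial position, however, $u=Q-P$ and $v=R-P$ have components of length at most $\sqrt2$ perpendicular to the $x$-axis. Hence $|u\times v|\le\sqrt2(|u|+|v|)\le2\sqrt2\,|u|$, and the same distance is at most $2\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d} for $H\le1/100$]
Let $\mu=\sofaconst$ in part (i) and $\mu=\convconst$ in part (ii). In both cases $1.6<\mu\le2.37$, by Theorem~\ref{thm:main} and \cite[Theorem~1]{kallus-romik}. Let $S$ be a moving sofa, convex in part (ii), with $|S|\ge\mu H$. We may take $g_0$ to be the identity.

At time $s$ the floor and ceiling confine $S$ to a slab of thickness $H$. Let $\phi_s$ be the angle between the upward normals of the slabs at times $s$ and $0$, and let $\beta=\max_s\phi_s$. Two nonparallel slabs intersect in a cylinder whose cross-section has area $H^2/\sin\phi_s$. Lemma~\ref{lem:diameter} therefore gives $\sin\phi_s\le9H/1.6$. Since $\phi_s$ is continuous and $\phi_0=0$, we get $\beta\le6H$.

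Let $A$ be the horizontal projection of $S$, and fix $q_0\in A$. The horizontal part of $g_s(q,z)$ has the form $B_sq+zw_s+p_s$. By \eqref{eq:polar}, for $(q,z)\in S$ it differs from
$$ \gamma_s(q)=U_s(q-q_0)+B_sq_0+p_s $$
by at most $\epsilon=H\beta+9\beta^2/2\le28H\beta$. The planar rigid motions $\gamma_s$ thus carry $A$ from one arm to the other of the enlarged hallway $(1+2\epsilon)L-(\epsilon,\epsilon)$. The set $A$ is compact and connected, and it is convex if $S$ is. Together with $|S|\le H|A|$, this gives
\begin{equation}\label{eq:projection}
1.6<|A|\le\mu(1+56H\beta)^2.
\end{equation}

Now consider the slab at time $0$ and a slab tilted by $\beta$. They meet the vertical line over $q\in A$ in overlapping intervals of lengths $H$ and $H\sec\beta$. If $\beta>0$, the midpoints of these intervals are at distance $|q\cdot u-r|\tan\beta$, for a fixed unit vector $u$ and number $r$. So
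$$ |S|\le|A|\,H\sec\beta-\tan\beta\int_A|q\cdot u-r|\,dq. $$
Every line meets $A$ in a set of length at most $9$, so the integral is at least $|A|^2/36>0.07$. Using \eqref{eq:projection}, $\sec\beta\le1+6H\beta$ and $H\beta\le6\cdot10^{-4}$, we get
$$ |S|\le\mu H(1+121H\beta)-0.07\beta\le\mu H-0.04\beta, $$
a contradiction. Hence $\beta=0$, and $|S|\le H|A|\le\mu H$. This proves (i). In the convex case, equality forces $S=A\times[0,H]$ and $|A|=\convconst$, so $A$ is congruent to $\arch$.
\end{proof}

For high ceilings we will use only the middle part of the motion, and so we need a substitute for \eqref{eq:range}.

\begin{lem}\label{lem:barrier}
Let $A$ be a compact convex planar set. Suppose that $2V(A,\rot{\delta}\Delta_t)\le c(t)$ and $2V(A,\rot{\delta'}\Delta_{\pi/4})\le c(\pi/4)$, where $|\delta-\delta'|=\pi/4$. Then $|A|<1.53$.
\end{lem}

\begin{proof}
Let $M$ be the Minkowski sum of the two rotated triangles, and put $u=\sin t\cos t$. Evaluating the support function of $\Delta_t$ at the three normals of $\rot{\pm\pi/4}\Delta_{\pi/4}$ gives $2V(\Delta_t,\rot{\pm\pi/4}\Delta_{\pi/4})=(1+u)/\sqrt2$. Since $|\Delta_t|=u/2$ and $|\Delta_{\pi/4}|=1/4$,
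$$ 4|M|=1+2\sqrt2+2(1+\sqrt2)u. $$
Also $c(t)^2=1+2u$, so $c(t)\le1+u$ and
$$ 4V(A,M)^2\le\big(c(t)+\sqrt2\big)^2\le3+2\sqrt2+2(1+\sqrt2)u. $$
By \eqref{eq:minkowski}, $|A|\le1+2/(1+2\sqrt2)<1.53$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d} for large $H$]
Write $\mu=\convconst$, and let $J$ and $\lambda$ be as in the proof of Theorem~\ref{thm:main}. Suppose that along a sequence $H\to\infty$ there are convex moving sofas $K$ with $|K|\ge\mu H$ that are not congruent to $\arch\times[0,H]$. All implied constants below are absolute, and $o(1)$ refers to this sequence.

\smallskip\noindent\textit{Step 1: the tilt is small.}
Apply Lemma~\ref{lem:connected} to the horizontal projections of the sets $g_sK$. Some connected component $E$ of the compact set $Z\cap\{t\in J\}$ meets both $\{t=\theta\}$ and $\{t=\pi/2-\theta\}$. Otherwise that set would split into two disjoint compact parts, one containing all its points with $t=\theta$ and the other all those with $t=\pi/2-\theta$ \cite[Theorem~5.2]{nadler}, and this would disconnect $Z$. Thus $E$ is compact and connected, and every $t\in J$ occurs in it.

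For $e=(s,t)\in E$, the body $K$ lies in the infinite prism $\Pi_e=g_s^{-1}(T_t\times\R)$ and in a slab of thickness $H$ perpendicular to its axis. Let $N_e$ be the upward unit vector along this axis. The triangles $T_t$, $t\in J$, have bounded diameters, and their inradii are bounded away from zero. Since $|K|\ge\mu H$, the body $K$ contains a segment whose length is at least a constant multiple of $H$. This segment lies in every $\Pi_e$, so it makes an angle $O(1/H)$ with every axis. As $E$ is connected, the largest angle $2\beta$ between two of the vectors $N_e$ satisfies $\beta=O(1/H)$.

Choose positively oriented coordinates in which a pair attaining this angle is $(0,\pm\sin\beta,\cos\beta)$, with the origin on the middle planes of both slabs. (If $\beta=0$, use one slab twice.) Then every $N_e$ is within an angle $3\beta$ of the $z$-axis, and
\begin{equation}\label{eq:rhombus}
|z|\cos\beta+|y|\sin\beta\le H/2\qquad\textrm{on }K.
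\end{equation}
Let $K_z$ be the section of $K$ at height $z$. It is empty unless $|z|\le H'/2$, where $H'=H\sec\beta$.

\smallskip\noindent\textit{Step 2: a bound for each section.}
Define $v_e\in\R^2$ by requiring $(v_e,1)$ to be parallel to $N_e$. The section of $\Pi_e$ at height $z$ is its section at height $0$ shifted by $zv_e$. The latter is a translate of $B_s^{-1}T_t$, which by \eqref{eq:polar} is within distance $O(\beta^2)$ of $U_s^{-1}T_t$. Put $R_e=U_s^{-1}\rot{-t}$ and $\Delta_e=R_e\Delta_t$. There is then a number $0\le\epsilon=O(\beta^2)$, and for each $e$ a translate $W_e$ of $(1+\epsilon)U_s^{-1}T_t$, such that
\begin{equation}\label{eq:sections}
K_z\subseteq W_e+zv_e\ \textrm{ for all }z,\qquad 2V(W_e,\Delta_e)=(1+\epsilon)c(t).
\end{equation}
The triangles $W_e$ and $\Delta_e$ have the same outer normals.

Some section has area at least $\mu\cos\beta$. For large $H$ its area still exceeds $1.53$ after scaling by $(1+\epsilon)^{-1}$. Fix $e_0\in E$ with $t=\pi/4$. By Lemma~\ref{lem:barrier} and \eqref{eq:sections}, the angle between $R_e$ and $R_{e_0}$ is never $\pi/4$. By connectedness it is always less than $\pi/4$. So any two rotations $R_e$ differ by less than $\pi/2$, and Lemma~\ref{lem:pair} applies to every pair of triangles $\Delta_e$.

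For $t\in J$, let $e(t)$ be the point $(s,t)\in E$ with least $s$, and put $M=\int\Delta_{e(t)}\,d\lambda(t)$. Proposition~\ref{prop:bound}(i), Lemma~\ref{lem:pair} and \eqref{eq:tight} give
\begin{equation}\label{eq:M}
|M|\ge\mu,\qquad 2V(M,\Delta_e)\ge2V(\arch,\Delta_t)=c(t)\quad\textrm{for all }e=(s,t)\in E.
\end{equation}
By \eqref{eq:sections}, \eqref{eq:area} and \eqref{eq:minkowski}, every nonempty section satisfies
\begin{equation}\label{eq:section-area}
V(K_z,M)\le(1+\epsilon)\mu,\qquad|K_z|\le\mu':=(1+\epsilon)^2\mu.
\end{equation}
Since $|K|\ge\mu H$, it follows that
\begin{equation}\label{eq:deficit}
\int_{-H'/2}^{H'/2}\big(\mu'-|K_z|\big)\,dz\le\mu'H'-\mu H=O(H\beta^2),
\end{equation}
and the integrand is nonnegative.

\smallskip\noindent\textit{Step 3: $H\beta$ is bounded away from zero.}
Suppose first that $\beta=0$. Then $\epsilon=0$, every $v_e$ is zero, and almost every section has area $\mu$. Equality holds in \eqref{eq:minkowski} for these sections, so $|M|=\mu$ and they are translates of $M$. By Proposition~\ref{prop:bound}(i), $M$ is congruent to $\arch$. By \eqref{eq:sections} and \eqref{eq:M}, each of these sections touches all three sides of $W_{e_0}$, so they coincide. Thus $K$ is congruent to $\arch\times[0,H]$, contrary to assumption.

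So $\beta>0$. By \eqref{eq:rhombus}, $K_z$ lies in the strip $|y|\le(H'/2-|z|)\cot\beta$, and its diameter is bounded. Hence there is an absolute constant $c_1>0$ such that $|K_z|\le\mu/2$ when $H'/2-|z|\le c_1\beta$. The left side of \eqref{eq:deficit} is therefore at least $c_1\mu\beta$. Dividing by $\beta$ shows that $H\beta$ is bounded below by a positive constant.

\smallskip\noindent\textit{Step 4: $H\beta$ tends to zero.}
By \eqref{eq:deficit} and $\beta=O(1/H)$, there are heights $z_1\le-H/4$ and $z_2\ge H/4$ with $|K_{z_i}|=\mu+o(1)$. The sets $M$, $K_{z_1}$, $K_{z_2}$ have bounded diameters. By Blaschke's selection theorem, we may pass to a subsequence along which they converge up to translation. By \eqref{eq:M} and \eqref{eq:section-area}, the limits of $K_{z_i}$ and $M$ both have area $\mu$ and give equality in \eqref{eq:minkowski}. So there are vectors $p_i$, depending on $H$, such that $K_{z_i}$ is within Hausdorff distance $o(1)$ of $M+p_i$.

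Fix $e=(s,t)\in E$. For each of the three outer unit normals $u$ of $\Delta_e$, the gap
$$ h_{W_e}(u)+z_i\,v_e\cdot u-h_{K_{z_i}}(u) $$
is nonnegative by \eqref{eq:sections}. The sum of the three gaps, weighted by the side lengths of $\Delta_e$, is $(1+\epsilon)c(t)-2V(K_{z_i},\Delta_e)$. By \eqref{eq:M} this is at most $o(1)$, uniformly in $e$. The weights are at least $\sin\theta$, so each gap is $o(1)$. Subtract the gaps for $i=1$ and $i=2$, and use the fact that two of the normals are orthogonal. This yields
$$ (z_2-z_1)\,v_e=p_2-p_1+o(1)\qquad\textrm{uniformly in }e\in E. $$
For the extreme pair chosen in Step~1 we have $v_e=(0,\pm\tan\beta)$. Since $z_2-z_1\ge H/2$, we conclude that $H\beta\to0$. This contradicts Step~3.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:general} stops at the right angle because Lemma~\ref{lem:pair} does. When $\alpha>\pi/2$, we have $\sin\alpha<\sin(\alpha-d)$ for small $d>0$, and the comparison \eqref{eq:apex} fails. Acute corners would therefore need an argument that treats the rotations $\delta(t)$ together and not in pairs.

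In three dimensions, Lemma~\ref{lem:connected} shows that a convex sofa lies at some moment in $T_{\pi/4}\times[0,H]$. The largest convex volume is thus between $\convconst H$ and $2H$ for every $H$. We expect that prisms are optimal at all heights, with or without convexity, but we have proved this only in the ranges stated in Theorem~\ref{thm:3d}. The case $H=1$ is a natural next target. There a sofa can roll through a large angle about its long axis at only a moderate cost in volume, so estimates for small tilts will not be enough.

\end{document}
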